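\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\lef}{\mathbf{L}}
\newcommand{\rig}{\mathbf{R}}
\newcommand{\uinf}{u_{\mathrm{inf}}}
\newcommand{\usup}{u_{\mathrm{sup}}}
\newcommand{\pwin}{p_{\mathrm{win}}}
\newcommand{\ploss}{p_{\mathrm{loss}}}

\title{The Big Match with One Approximate Counter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hansen, Ibsen-Jensen and Kouck\'y proved that Player~1 can play the Big
Match $\eps$-optimally, in the limit inferior sense, with $O(\log\log T)$
space up to round $T$. We give a short proof of this theorem. The
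strategy stores a single approximate counter, and its analysis needs only
linearity of expectation and the union bound. With the same counter we
reprove their bound of arbitrarily small unbounded space for the limit
superior, and we extend both bounds to all repeated games with absorbing
states, with no dependence of the space on the game or on $\eps$.
\end{abstract}

\section{Introduction}

How much must a player remember in order to play an infinitely repeated
game well? When no finite automaton is good enough, one can let the
automaton be infinite and ask how many of its states are needed during
the first $T$ rounds. The logarithm of this number is the \emph{space}
used by the strategy.

\smallskip\noindent{\bf The Big Match.}
The standard test case is the Big Match of Gillette~\cite{Gil57}.
Blackwell and Ferguson~\cite{BF68} found $\eps$-optimal strategies for
it. Kohlberg~\cite{Koh74} did so for all repeated games with absorbing
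states, and Mertens and Neyman~\cite{MN81} for all finite stochastic
games. In the Big Match these strategies keep an exact tally of the
opponent's actions, which takes $\Theta(\log T)$ space.

\smallskip\noindent{\bf Strategies in small space.}
Hansen, Ibsen-Jensen and Kouck\'y~\cite{HIK16} lowered this to
$O(\log\log T)$ with high probability. Their strategy divides time into
epochs and sub-epochs, and restarts a variant of Kohlberg's strategy on a
random sample from each sub-epoch. The analysis controls the lengths of
the sub-epochs by Chernoff bounds, traces each dip of the average reward
to a particular sub-epoch, and shows by Hoeffding's inequality that the
sample reveals the dip. They mention approximate
counters~\cite{Mor78,Fla85} as another possible approach, but do not
pursue it.

\smallskip\noindent{\bf Later work.}
Hansen, Ibsen-Jensen and Neyman showed that a player who is told the
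round number needs just two memory states in the Big Match~\cite{HIN23},
and three in any game with absorbing states~\cite{HIN21}. In the present
model, storing that clock would cost $\log T$ bits. The work closest to
ours is their paper~\cite{HIN25}, which puts an approximate counter into
the Mertens--Neyman strategy and uses $O(\eps^{-1}\log T)$ states without
a clock. Its main theorem covers all finite stochastic games, even
against an opponent who sees the memory. That theorem bounds the expected
average reward at every large fixed horizon. Such a guarantee does not
imply the one required in~\cite{HIK16}, which concerns the expectation of
the $\liminf$ of the averages: the averages could dip infinitely often,
at random times.

\subsection{Our results}

\noindent{\bf The main theorem.}
We give a new proof of \cite[Theorem~1]{HIK16}, in the following explicit
form. Logarithms are to base~2.

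\begin{theorem}\label{thm:inf}
For every $\eps>0$, Player~1 has an $\eps$-optimal memory-based strategy
in the Big Match, with an update map independent of $\eps$, such that the
following holds for every $\delta>0$ and every strategy of Player~2. With
probability at least $1-\delta$, for all $T\ge 1+1/\delta$, the memory
state is at most $9\log^2T$ throughout the first $T$ rounds.
\end{theorem}

The space is thus $2\log\log T+O(1)$. As in~\cite{HIK16}, the constants
are absolute, and the round from which the bound applies depends on
$\delta$ alone.

\smallskip\noindent{\bf Less space for $\limsup$.}
Slowing the strategy down gives \cite[Theorem~2]{HIK16}.

\begin{theorem}\label{thm:sup}
For every $\eps>0$ and every non-decreasing unbounded function $s$,
Player~1 has an $\eps$-supremum-optimal memory-based strategy in the Big
Match that, for every $\delta>0$, uses $O(s(T))$ space with probability
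at least $1-\delta$.
\end{theorem}

\noindent{\bf Repeated games with absorbing states.}
We also obtain \cite[Theorems~3 and~4]{HIK16}, without their additive
term $\log(1/\eps)\cdot\mathrm{poly}(|G|)$.

\begin{theorem}\label{thm:abs}
Let $G$ be a repeated game with absorbing states, let $\eps>0$, and let
$s$ be non-decreasing and unbounded. Each player has an $\eps$-optimal
strategy in $G$ with the space bound of Theorem~\ref{thm:inf}, and an
$\eps$-supremum-optimal strategy with the space bound of
Theorem~\ref{thm:sup}.
\end{theorem}

We do not revisit the lower bounds of~\cite{HIK16}, or its results on
Turing machines and polynomial time algorithms.

\subsection{Our techniques}

\noindent{\bf An unbiased counter is enough.}
The parts of our strategy are known. The counter is a Morris
counter~\cite{Mor78} that moves in both directions, as in~\cite{HIN25},
except that our step sizes do not depend on $\eps$. The stopping
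probability decays geometrically with the counter, as in~\cite{Koh74}.
The loss from stopping is bounded by a potential function, in the manner
of~\cite{BF68,MN81}.

What we add is Lemma~\ref{lem:stop}, which shows that the $\liminf$
guarantee needs no accuracy from the counter. Away from zero, the number
that the counter represents changes in expectation exactly as the true
tally does. This number is never negative. So if the true tally after $T$
rounds is $-dT$, the counter must have spent about $dT$ rounds or more at
zero in expectation, and at zero Player~1 stops with a fixed probability.
The argument can be started in any round, and hence play stops almost
surely. This replaces the epochs, the sampling and the tail inequalities
of~\cite{HIK16}. The whole proof of Theorem~\ref{thm:inf} is in
Section~\ref{sec:inf}.

\smallskip\noindent{\bf The extensions.}
For Theorem~\ref{thm:sup} we borrow the idea of random sampling
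from~\cite{HIK16}, but need no epochs or restarts. For
Theorem~\ref{thm:abs} we use Kohlberg's idea of confining Player~1 to two
nearby mixed actions. Since our counter accepts real inputs, there is no
need to round the rewards or to build an intermediate game. The
extensions rely on the minimax theorem and on the strong law for bounded
martingale differences.

\section{Definitions}

We use the model of~\cite{HIK16}. For an event $A$ we write $\Exp[X;A]$
for $\Exp[X\mathbf{1}_A]$, and for a sequence $(z_t)$ we write
$\bar z_T=(z_1+\dots+z_T)/T$.

\paragraph{Repeated games with absorbing states.}
A game has finite action sets $A_1,A_2$, rewards
$\pi:A_1\times A_2\to\mathbb{R}$ and stopping probabilities
$\omega:A_1\times A_2\to[0,1]$. In round $t$ the players simultaneously
choose actions $i$ and $j$, and Player~1 receives $r_t=\pi(i,j)$. With
probability $\omega(i,j)$ play then \emph{stops} with \emph{outcome}
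$r_t$, meaning that all later rewards equal $r_t$. We put
$\uinf=\liminf_T\bar r_T$ and $\usup=\limsup_T\bar r_T$.

\paragraph{Strategies and values.}
A strategy assigns a distribution on actions to each finite history of
action pairs. Every strategy is a mixture of \emph{pure} (deterministic)
strategies, so guarantees need only be checked against these. The game
has \emph{value} $v$ if, for every $\eps>0$, Player~1 can guarantee
$\Exp[\uinf]\ge v-\eps$ and Player~2 can guarantee
$\Exp[\usup]\le v+\eps$. A strategy of Player~1 is \emph{$\eps$-optimal}
if it guarantees $\Exp[\uinf]\ge v-\eps$, and
\emph{$\eps$-supremum-optimal} if it guarantees $\Exp[\usup]\ge v-\eps$.
For Player~2, exchange the players and negate the rewards.

\paragraph{Memory and space.}
A \emph{memory-based} strategy has states $0,1,2,\dots$ and starts in
state $0$. Its action is drawn from a distribution that depends only on
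the current state. Its \emph{update map} draws the next state from a
distribution that depends only on the current state and the two actions.
There is no clock, and the opponent does not observe the state. The
strategy \emph{uses $\log f(T)$ space with probability at least
$1-\delta$} if there is a $T_0$ such that, against every opponent, the
following event has at least that probability: for all $T\ge T_0$, no
state in the first $T$ rounds exceeds $f(T)$.

\paragraph{The Big Match.}
Both players have the actions $\lef$ and $\rig$. The reward is $1$ if the
actions agree and $0$ otherwise, and play stops exactly when Player~1
chooses $\rig$. Player~2 guarantees $1/2$ by tossing a fair coin in each
round, so our task is to guarantee $1/2-\eps$ for Player~1. Until play
stops, Player~2 has seen only the action $\lef$. A pure strategy of
Player~2 is therefore a fixed sequence of actions. We encode it by
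$z_t=+1$ for $\lef$ and $z_t=-1$ for $\rig$. If play never stops, then
$\bar r_T=(1+\bar z_T)/2$, the \emph{density} of $\lef$ in the first $T$
rounds.

\section{An \texorpdfstring{$\eps$}{epsilon}-optimal strategy for the Big
Match in \texorpdfstring{$\log\log T$}{log log T} space}\label{sec:inf}

We may assume $0<\eps\le1/2$. Let
\[
 w_k=2^{\sqrt{k}},\qquad q_k=q_0(1-\eps)^k,\qquad
 \text{where $q_0>0$ is chosen so that}\quad \sum_{k\ge1}q_kw_k=\eps .
\]
The series converges because $w_k$ grows subexponentially. The $q_k$ are
probabilities, since $q_0\le q_1w_1\le\eps$.

\paragraph{The counter.}
The counter has a state $k\ge0$, initially $0$. In each round it first
\emph{signals} with probability $q_k$. It then reads an input
$z\in[-1,1]$ and, using a fresh coin, moves
\[
\begin{array}{ll}
 \text{to $k+1$ with probability $z/w_{k+1}$,} & \text{if $z>0$,}\\[2pt]
 \text{to $k-1$ with probability $|z|/w_k$,} & \text{if $z<0$ and $k>0$.}
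\end{array}
\]
Otherwise it stays at $k$. Let $k_t$ be the state at the start of round
$t$, and let $\tau\le\infty$ be the first round with a signal. For the
analysis we let the counter run on after $\tau$.

\paragraph{The strategy.}
Player~1 feeds the actions $z_t=\pm1$ of Player~2 to the counter, and
plays $\rig$ exactly when it signals. The moves of the counter do not
involve $\eps$.

\paragraph{Proof preliminaries.}
We use two non-negative functions of the state,
\[
 h(k)=\sum_{i=1}^{k}w_i \qquad\text{and}\qquad
 \Phi(k)=\sum_{i>k}q_iw_i .
\]
The first is the number that state $k$ represents. The second is a budget
for losses, with $\Phi(0)=\eps$. If $k'$ is the state reached from $k$ on
input $z$, then
\begin{align}
 \Exp[h(k')-h(k)] &\le z+\mathbf{1}_{\{k=0\}},\label{eq:h}\\
 \Exp[\Phi(k)-\Phi(k')] &\ge q_k(z-\eps).\label{eq:phi}
\end{align}
Indeed, if $z\ge0$ the left sides equal $z$ and
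$q_{k+1}z=q_k(z-\eps z)$. If $z<0$ and $k>0$ they equal $z$ and $q_kz$.
If $z<0$ and $k=0$ both vanish.

\subsection{Space used by the strategy}

\begin{lemma}\label{lem:space}
Let $\delta>0$, and let the inputs be chosen in any way, possibly
depending on the past. With probability at least $1-\delta$ we have
$\max_{t\le T}k_t\le9\log^2T$ for all $T\ge1+1/\delta$.
\end{lemma}
\begin{proof}
If $k>9\log^2T$ then $w_k>T^3$. So in any one round the counter steps up
to such a state with probability at most $T^{-3}$, and within $T$ rounds
with probability at most $T^{-2}$. Finally,
$\sum_{T\ge1+1/\delta}T^{-2}\le\delta$.
\end{proof}

\subsection{Stopping gives a good outcome}

Fix a pure strategy $(z_t)$ of Player~2. Let $\pwin$ and $\ploss$ be the
probabilities that play stops with outcome $1$ (that is, $z_\tau=-1$) and
with outcome $0$ (that is, $z_\tau=+1$).

\begin{lemma}\label{lem:outcome}
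$\ploss-\pwin\le2\eps$.
\end{lemma}
\begin{proof}
The coins tossed before round $t$ determine $k_t$ and whether
$\tau\ge t$. Hence \eqref{eq:phi} gives
\[
 \Exp[\Phi(k_t)-\Phi(k_{t+1});\,\tau\ge t]
 \;\ge\;(z_t-\eps)\,\Exp[q_{k_t};\,\tau\ge t]
 \;=\;(z_t-\eps)\Pr[\tau=t].
\]
Sum over $t\le T$. The left side telescopes to
$\Phi(0)-\Exp[\Phi(k_{\min(\tau,T)+1})]\le\eps$. As $T\to\infty$, the
right side tends to $\ploss-\pwin-\eps\Pr[\tau<\infty]$.
\end{proof}

\subsection{Low density forces a stop}

\begin{lemma}\label{lem:stop}
Start the counter in any state, and feed it a fixed sequence
$z_t\in[-1,1]$ with $\liminf_T\bar z_T<0$. Then $\tau<\infty$ with
probability~$1$.
\end{lemma}
\begin{proof}
Write $\liminf_T\bar z_T=-d$. Fix a round $\ell$, and let
$A=\{\tau\ge\ell\}$ and $\rho_\ell=\Pr[\ell\le\tau<\infty]$. The event
$A$ is determined before round $\ell$. On $A$, a signal in any round
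$t\ge\ell$ implies $\ell\le\tau<\infty$, so
\[
 q_0\Pr[A\text{ and }k_t=0]\le\rho_\ell\qquad\text{for all }t\ge\ell .
\]
Summing \eqref{eq:h} over the rounds $\ell,\dots,T$ therefore gives
\[
 0\;\le\;\Exp[h(k_{T+1});A]\;\le\;
 \Exp[h(k_\ell);A]+\Pr[A]\sum_{t=\ell}^{T}z_t+\frac{T\rho_\ell}{q_0}.
\]
The first term on the right is finite, as $k_\ell<k_1+\ell$. Dividing by
$T$ and taking the $\liminf$, we get $d\Pr[A]\le\rho_\ell/q_0$. Thus
$\Pr[\tau=\infty]\le\Pr[A]\le\rho_\ell/(dq_0)$ for every $\ell$. But
$\rho_\ell\to0$, because it is a tail of the convergent series
$\sum_t\Pr[\tau=t]$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Lemma~\ref{lem:space} gives the space bound. Fix a pure strategy $(z_t)$
of Player~2. By Lemma~\ref{lem:stop}, either $\Pr[\tau=\infty]=0$, or the
play that never stops has $\uinf=\liminf_T(1+\bar z_T)/2\ge1/2$. In both
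cases Lemma~\ref{lem:outcome} gives
\[
 \Exp[\uinf]\;\ge\;\pwin+\frac{1-\pwin-\ploss}{2}
 \;=\;\frac12-\frac{\ploss-\pwin}{2}\;\ge\;\frac12-\eps .\qedhere
\]
\end{proof}

\begin{remark}
If the updates are allowed to depend on $\eps$, one can take
$w_k=(1-\eps)^{-k/2}$, a geometric scale as in~\cite{HIN25}. Then
$q_0\le\eps/\sqrt{1-\eps}<1$, and the same proof gives an $\eps$-optimal
strategy with $O(\eps^{-1}\log T)$ states.
\end{remark}

\section{\texorpdfstring{$\eps$}{Epsilon}-supremum-optimal strategies in
arbitrarily small space}\label{sec:sup}

Let $s$ be non-decreasing and unbounded. For $n=1,2,\dots$ choose a
positive integer $T_n$ with $s(T_n)\ge n$, and then $p_n>0$ so small that
\begin{equation}\label{eq:p}
 p_n\Bigl(T_n+1+\sum_{i<n}1/p_i\Bigr)\le2^{-n}.
\end{equation}

\paragraph{The slow counter.}
The states are the triples $(n,k,b)$ with $0\le k\le n$ and
$b\in\{0,1\}$. They are numbered in order of increasing $n$, beginning
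with the initial state $(0,0,0)$. A round with $b=1$ is a \emph{sample}.
In a sample, $k$ performs one round of the counter of
Section~\ref{sec:inf}, including the possible signal, and $n$ increases
by one. In other rounds there is no signal, and $n$ and $k$ do not
change. At the end of each round, $b$ is set to $1$ with probability
$p_{n+1}$ and to $0$ otherwise, where $n$ is the updated value.

Let $t_n$ be the round in which the first coordinate becomes $n$. These
times are independent of the inputs and of the coins of the inner
counter. After the first sample, the gaps $t_n-t_{n-1}$ are independent
and geometric with means $1/p_n$.

In state $m=(n,k,b)$ the probability of a signal is $q_m=bq_k$. Put
$\Phi(m)=\Phi(k)$. Then \eqref{eq:phi} also holds for the slow counter,
since for $b=0$ both of its sides vanish.

\subsection{Space used by the strategy}

\begin{lemma}\label{lem:space-sup}
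For every $\delta>0$, the slow counter uses at most $2\log(s(T)+2)$ space
with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
We have $\Pr[t_n\le T_n]\le p_nT_n\le2^{-n}$. Choose $n_0\ge1$ with
$2^{-n_0}\le\delta$. With probability at least $1-\delta$, we have
$t_n>T_n$ for all $n>n_0$. On this event, a value $n>n_0$ is reached by
round $T$ only if $T>T_n$, and then $n\le s(T)$. So once $s(T)\ge n_0$,
all states visited up to round $T$ have first coordinate at most $s(T)$.
There are fewer than $(s(T)+2)^2$ such states, and they come first in the
numbering.
\end{proof}

\subsection{Low density forces a stop}

We use the following strong law (see~\cite{Azu67}). If $X_1,X_2,\dots$
are uniformly bounded and adapted to a filtration $(\mathcal{F}_n)$, then
$\frac1N\sum_{n\le N}(X_n-\Exp[X_n\mid\mathcal{F}_{n-1}])\to0$ almost
surely.

\begin{lemma}\label{lem:stop-sup}
Start the slow counter in any state, and feed it a fixed sequence
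$z_t\in[-1,1]$ with $\limsup_T\bar z_T<0$. Then it signals with
probability~$1$.
\end{lemma}
\begin{proof}
Write $\limsup_T\bar z_T=-d$. The expected input at a geometric time with
mean $1/p$ is
\[
 Z(p)=\sum_{t\ge1}p(1-p)^{t-1}z_t=\sum_{T\ge1}p^2T(1-p)^{T-1}\,\bar z_T .
\]
The weights in the last sum add up to $1$, and each tends to $0$ with
$p$. Hence $\limsup_nZ(p_n)\le-d$.

Let $n$ be large enough that $t_{n-1}$ is defined, and let
$\mathcal{F}_{n-1}$ be generated by the sample times up to $t_{n-1}$.
Given these, $t_n$ is distributed as a geometric time with mean $1/p_n$
conditioned to exceed $t_{n-1}$. The conditioning excludes an event of
probability at most $p_nt_{n-1}$, so
\[
 \Exp[z_{t_n}\mid\mathcal{F}_{n-1}]\le Z(p_n)+2p_nt_{n-1}.
\]
Since $\Exp[t_{n-1}]\le1+\sum_{i<n}1/p_i$, condition \eqref{eq:p} gives
$\sum_n\Exp[p_nt_{n-1}]<\infty$. Thus $p_nt_{n-1}\to0$ almost surely. By
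the strong law, the averages of the sampled sequence $(z_{t_n})$ almost
surely have $\limsup$ at most $-d$. Now condition on all the sample
times, and apply Lemma~\ref{lem:stop} to the inner counter.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Player~1 plays as in Section~\ref{sec:inf}, but with the slow counter.
Lemma~\ref{lem:space-sup} gives the space bound. Lemma~\ref{lem:outcome}
still holds, as its proof used only \eqref{eq:phi} and the facts that
$\Phi$ is non-negative and starts at $\eps$. By
Lemma~\ref{lem:stop-sup}, either play stops almost surely, or the play
that never stops has $\usup\ge1/2$. Hence
$\Exp[\usup]\ge\pwin+(1-\pwin-\ploss)/2\ge1/2-\eps$.
\end{proof}

\section{Repeated games with absorbing states}\label{sec:abs}

Fix a game $G$. For a mixed action $x$ of Player~1 and an action $j$ of
Player~2, write
\[
 \pi(x,j)=\sum_ix_i\,\pi(i,j),\qquad
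 a(x,j)=\sum_ix_i\,\omega(i,j)\pi(i,j).
\]
For $\lambda>0$ and real $u$, let $M(\lambda,u)$ be the matrix game with
entries $(\lambda+\omega(i,j))(\pi(i,j)-u)$. By the minimax
theorem~\cite{vN28} it has a value and optimal mixed actions. Its value
is continuous and strictly decreasing in $u$, non-negative at
$u=\min\pi$, and non-positive at $u=\max\pi$. Let $v_\lambda$ be the
unique $u$ at which the value is zero. (Up to a change of parameter this
is Shapley's discounted value~\cite{Sha53}, a fact we do not need.) Put
$v^*=\limsup_{\lambda\to0}v_\lambda$. We show that Player~1 can guarantee
$v^*$ up to any error, and then that $v^*$ is the value of $G$.

An increasing affine change of the rewards changes each $v_\lambda$ in
the same way. We first scale the rewards so that
$\max\pi-\min\pi\le1/2$. Given $0<\eps\le1/8$, we then translate them so
that $v^*=4\eps$. All rewards now lie in $[-1,1]$.

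\subsection{Reduction to two mixed actions}

\begin{lemma}\label{lem:two}
There are $\lambda\in(0,1]$ and mixed actions $x,y$ with
$\|x-y\|_1\le\eps$ such that, for all $j$,
\[
 a(x,j)\ge0\qquad\text{and}\qquad a(y,j)+\lambda\pi(y,j)\ge3\eps\lambda .
\]
\end{lemma}
\begin{proof}
Take $\lambda_n\to0$ with $v_{\lambda_n}\ge3\eps$, and let $y_n$ be
optimal in $M(\lambda_n,v_{\lambda_n})$. As $\omega\ge0$, we have
$a(y_n,j)+\lambda_n\pi(y_n,j)\ge\lambda_nv_{\lambda_n}\ge3\eps\lambda_n$
for all $j$. Pass to a subsequence along which $y_n$ converges to some
$x$. In the limit, $a(x,j)\ge0$. Take $(\lambda,y)=(\lambda_n,y_n)$ for a
large $n$ in the subsequence.
\end{proof}

\paragraph{The strategy.}
Player~1 runs either the counter or the slow counter. He draws his action
from $y$ when it signals and from $x$ otherwise, and he feeds it the
reward $r_t$. This is a memory-based strategy, which in state $m$ plays
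$x^m=(1-q_m)x+q_my$. For the analysis we update the memory also in the
round in which play stops. Fix a pure strategy of Player~2.

\subsection{Stopping gives a good outcome}

Let $S\le\infty$ be the round in which play stops. Let $U$ be the outcome
if $S<\infty$, and let $U=0$ otherwise. Let $N$ be the number of signals
in the rounds $t\le S$.

\begin{lemma}\label{lem:outcome-abs}
$\Exp[U]\ge-\eps$, and $N$ is finite with probability~$1$.
\end{lemma}
\begin{proof}
Condition on everything before round $t$, with $S\ge t$. This fixes the
state $m$ and the action $j$ of Player~2. Let $m'$ be the next state.
Lemma~\ref{lem:two}, inequality \eqref{eq:phi} and $\|x^m-y\|_1\le\eps$
give, for the conditional expectations,
\begin{align*}
 \Exp[U;\,S=t]&=a(x^m,j)\ge q_m\,a(y,j)
   \ge\lambda q_m\bigl(3\eps-\pi(y,j)\bigr),\\
 \Exp[\Phi(m)-\Phi(m')]&\ge q_m\bigl(\pi(x^m,j)-\eps\bigr)
   \ge q_m\bigl(\pi(y,j)-2\eps\bigr).
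\end{align*}
The first line plus $\lambda$ times the second is at least
$\lambda\eps q_m$, and $q_m$ is the probability of a signal in round $t$.
Take expectations on the event $S\ge t$, sum over $t\le T$, and let
$T\to\infty$. The differences of $\Phi$ telescope to at most $\eps$, so
\[
 \Exp[U]+\lambda\eps\;\ge\;\lambda\eps\,\Exp[N].
\]
Both claims follow, since $N\ge0$, $\lambda\le1$ and $U\le1$.
\end{proof}

\subsection{Low average reward forces a stop}

Player~2 may now learn about the memory from the actions of Player~1.
After the last signal, however, these actions are just draws from $x$.
This lets us return to a fixed input sequence.

\begin{lemma}\label{lem:stop-abs}
With the counter, $\Pr[S=\infty\text{ and }\uinf<0]=0$. With the slow
counter, the same holds for $\usup$.
\end{lemma}
\begin{proof}
Draw independent actions $i_1,i_2,\dots$ from $x$ in advance, and let
Player~1 use $i_t$ if there is no signal in round $t$. Let $B_\ell$ be
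the event that $S=\infty$, that $\uinf<0$, and that no signal occurs from
round $\ell$ on. As $N$ is almost surely finite, it suffices to show that
$\Pr[B_\ell]=0$ for each $\ell$.

Condition on everything before round $\ell$, with $S\ge\ell$, and on the
entire sequence $(i_t)$. Let $j_\ell,j_{\ell+1},\dots$ be the actions
that Player~2 would take if Player~1 continued with
$i_\ell,i_{\ell+1},\dots$, and put $z_t=\pi(i_t,j_t)$ for $t\ge\ell$.
This sequence is fixed by the conditioning, whereas the coins of the
counter from round $\ell$ on are independent of the conditioning. Run a
copy of the counter on $z_\ell,z_{\ell+1},\dots$, from the current state
and with these same coins.

On $B_\ell$, induction on $t\ge\ell$ shows that $r_t=z_t$ and that the
copy agrees with the real counter. So $B_\ell$ requires both that the
averages of $(z_t)$ have negative $\liminf$ and that the copy never
signals. By Lemma~\ref{lem:stop} this has probability~$0$. For the slow
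counter, replace $\liminf$ by $\limsup$ throughout and use
Lemma~\ref{lem:stop-sup}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Lemmas~\ref{lem:space} and~\ref{lem:space-sup} give the space bounds.
With the counter, $\uinf\ge U$ almost surely by
Lemma~\ref{lem:stop-abs}. Lemma~\ref{lem:outcome-abs} then gives
$\Exp[\uinf]\ge-\eps=v^*-5\eps$. With the slow counter the same holds for
$\usup$. Since $\eps$ is arbitrarily small, these strategies guarantee
$v^*$ up to any prescribed error, also for the original rewards.

Exchanging the players and negating the rewards replaces $v_\lambda$ by
$-v_\lambda$, by the minimax theorem. The same construction therefore
lets Player~2 hold $\Exp[\usup]$ down to
$\liminf_{\lambda\to0}v_\lambda\le v^*$, up to any prescribed error. So
$v^*$ is the value of $G$, which proves the theorem for Player~1. The
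statement for Player~2 is the statement for Player~1 in the exchanged
game.
\end{proof}

\end{document}
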